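\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Tet}{{\rm Tet}}
\newcommand{\ZW}{Z_{WRT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the Fourier transform formula for Turaev-Viro observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barrett, Garc\'\i a-Islas and Faria Martins that the Fourier transform of the Turaev-Viro state sum, with the spins on a graph held fixed, is the relativistic spin network invariant of that graph. Both sides of the formula come from one lemma, on cutting a three-manifold along a sphere, applied to two doubles which differ by a surgery. The argument needs no chain-mail link, no four-dimensional topology and no topological quantum field theory.
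\end{abstract}

\section{Introduction}

This paper gives a short proof of a duality between two invariants of a graph in a three-manifold. The first is obtained by fixing some of the variables in the Turaev-Viro state sum \cite{TV}, and describes measurements of distance in three-dimensional quantum gravity. The second is the relativistic spin network invariant \cite{YO,Y}, which is built from the squared modulus of the Witten-Reshetikhin-Turaev invariant. The duality was announced by Barrett \cite{BAR} and proved by Barrett, Garc\'\i a-Islas and Faria Martins \cite[Theorem 1]{BGM}. The four-dimensional results of their paper are not considered here.

Fix an integer $r\ge3$. A spin is an element of $\{0,1/2,1,\ldots,(r-2)/2\}$. The kernel of the Fourier transform, the quantum dimensions and the sum of their squares are
$$H_{jk}=(-1)^{2j+2k}\,\frac{\sin\frac\pi r(2j+1)(2k+1)}{\sin\frac\pi r},\qquad d_j=H_{j0},\qquad N=\sum_j d_j^2 .$$
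The orthogonality of the discrete sine transform reads
\begin{equation}\label{orth}
\sum_kH_{jk}H_{kl}=N\delta_{jl}.
\end{equation}

Let $M$ be a connected closed orientable 3-manifold with a triangulation, and let $\Gamma$ be the graph formed by any $n$ of its edges. Write $Z(M,\Gamma(j_1,\ldots,j_n))$ for the state sum in which these edges keep the spins $j_1,\ldots,j_n$, and $Z_R(M,\Gamma(k_1,\ldots,k_n))$ for the relativistic invariant. Both are defined in full in section \ref{defs}. The result to be proved is the following.

\begin{theorem}[Fourier transform]\label{ft}
For every triangulation of $M$, every such $\Gamma$ and all spins $k_1,\ldots,k_n$,
$$\sum_{j_1,\ldots,j_n}Z\bigl(M,\Gamma(j_1,\ldots,j_n)\bigr)\prod_{i=1}^n\frac{H_{j_ik_i}}{d_{j_i}}
=Z_R\bigl(M,\Gamma(k_1,\ldots,k_n)\bigr).$$
\end{theorem}

For empty $\Gamma$ this is the formula $Z(M)=|\ZW(M)|^2$ of Turaev and Walker \cite{TU,WA}, which Roberts reproved by means of his chain-mail link \cite{RO}. The proof in \cite{BGM} extends that of Roberts. It turns the state sum into a link in $S^3$, cancels 3-handles, recognises the link as a Kirby diagram of a certain 4-manifold, finds its signature by a five-dimensional argument, and then follows a further set of circles through the surgery. Chain-mail is also the method of the later versions due to Yang \cite{YA}, for ideal triangulations, and Hartman \cite{HA}, for the Virasoro theory.

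None of these steps is needed below. We take the double of the complement of the vertices and the double of the complement of the 1-skeleton, each with an evident link in it. Cutting the first along one sphere for each vertex gives $Z_R$. Cutting the second along one sphere for each triangle gives the weight of a state. The two doubles differ by one surgery for each edge, and this is the Fourier transform. The surgery introduces a phase, which is removed by the remark that both sides are real for every $r$.

The separate ingredients have precedents. Doubling underlies the earlier proofs of the Turaev-Walker formula, and lemma \ref{cut} is standard skein theory; see \cite{LI,CM}. Lemma \ref{surg} is the change-of-pair formula of Wong and Yang \cite{WY}, whose mechanism is already in \cite{BGM}. Equation (\ref{triangles}) is a case of Costantino's evaluation of fundamental shadow links \cite{CO}, and also of the alternative representation which \cite{BGM} derives from chain-mail. Equation (\ref{vertices}) is the closing step of the proof in \cite{BGM}. The contribution of this paper is to join these statements directly, so that no surgery diagram has to be constructed or recognised and no signature has to be computed. All of them are proved here. We quote only the three skein rules in section \ref{wrtsec} and the invariance of $\ZW$, which is needed to state the theorem.

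Section \ref{tools} contains the two lemmas, and section \ref{graphs} the definitions and the proof.

\section{Cutting and surgery}\label{tools}

All manifolds are piecewise linear. In this section they are closed and oriented, but need not be connected.

\subsection{The Witten-Reshetikhin-Turaev invariant}\label{wrtsec}

A framed graph is a trivalent graph, possibly with circle components, thickened to an oriented surface. A triple of spins is admissible if it satisfies the triangle inequalities and its sum is an integer not exceeding $r-2$. Let $G\subset S^3$ be a framed graph labelled with spins, admissibly at each vertex. Then $\langle G\rangle$ denotes its Kauffman bracket at $A=e^{i\pi/2r}$, where spin $j$ stands for the Jones-Wenzl idempotent on $2j$ strings and $\langle\emptyset\rangle=1$. Strands of spin $0$ may be erased. The zero-framed unknot has value $d_j$. The planar theta graph has a non-zero value $\theta(a,b,c)$, and $\theta(a,a,0)=d_a$. We use three standard rules \cite{KL,LI}.

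\begin{itemize}
\item {\it Reflection.} The mirror image of $G$ has the complex conjugate value. In particular, planar graphs have real values.
\item {\it Fusion.} Two parallel strands of spins $a$ and $b$ may be replaced by the sum, over admissible $c$, of $d_c/\theta(a,b,c)$ times the graph in which they merge into one strand of spin $c$ and separate again.
\item {\it Meridian.} A small zero-framed circle of spin $k$ around a strand of spin $j$ may be replaced by the factor $H_{jk}/d_j$.
\end{itemize}

The label $\Omega$ on a circle means that its spin $j$ is summed over with weight $d_j$. Put
$$\kappa=\exp\bigl(i\pi(r-2)(3-2r)/4r\bigr).$$

\begin{definition}\label{wrt}
Let $Y$ be obtained from $S^3$ by surgery on a framed link $\mu$ with $|\mu|$ components, whose linking matrix has signature $\sigma(\mu)$. For a labelled framed graph $G$ in the complement of $\mu$,
$$\ZW(Y,G)=N^{-(|\mu|+1)/2}\,\kappa^{-\sigma(\mu)}\,\bigl\langle\mu(\Omega)\cup G\bigr\rangle .$$
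For disconnected $Y$ take the product over the components.
\end{definition}

This number depends only on the pair $(Y,G)$, and not on its presentation \cite{RT,LI,KL}. By reflection, reversing the orientation of $Y$ conjugates it. The fusion and meridian rules take place in a ball, which can be kept away from $\mu$, so they hold for $\ZW$ as well.

\subsection{Cutting along a sphere}\label{cutsec}

Let spins $a_1,\ldots,a_m$ be given. If $m\ge3$, fix a trivalent tree in a disc, with $m$ legs ending on the boundary and carrying these spins in order. Let $\tau$ range over the admissible labellings of its inner edges, and put
$$w(\tau)=\prod_{\text{inner edges}}d\ \Big/\prod_{\text{vertices}}\theta .$$
If $m\le2$ there is at most one $\tau$. For $m=2$ and $a_1=a_2$ it is an arc, with $w=1/d_{a_1}$. For $m=1$ and $a_1=0$, or for $m=0$, it is empty, with $w=1$. In the remaining cases there is none.

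Now let $S\subset Y$ be a 2-sphere crossed by $m$ strands of $G$, with spins $a_1,\ldots,a_m$. Suppose that they cross side by side along an equator. That is, in a collar $S\times[-1,1]$ they are vertical bands in the annulus $(\text{equator})\times[-1,1]$, all oriented like that annulus. Cut $Y$ along $S$ and fill in two balls, obtaining $Y'$. Join up the loose ends of $G$ by a copy of $\tau$ in the equatorial disc of each ball, the two copies being mirror images across $S$. Call the result $G_\tau$.

\begin{lemma}[Cutting]\label{cut}
$\displaystyle\ZW(Y,G)=N^{1/2}\sum_\tau w(\tau)\,\ZW(Y',G_\tau)$.
\end{lemma}

\noindent{\it Proof.}
Suppose first that $m=0$. If the two new balls lie in different components of $Y'$, then $Y$ is formed by taking the connected sum of those components. Placing their surgery presentations side by side saves one factor $N^{-1/2}$ in definition \ref{wrt}. If the balls lie in the same component, then $Y=Y'\#(S^1\times S^2)$. This adds a distant zero-framed unknot to the presentation, and so multiplies the invariant by $N^{-1/2}\sum_jd_j^2$. In both cases the factor is $N^{1/2}$.

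Next let $m=1$, with spin $c$. Add a circle in $S$ around the strand, framed by $S$ and labelled $\Omega$. By the meridian rule and (\ref{orth}), it multiplies the invariant by $\sum_kd_kH_{ck}/d_c=N\delta_{c0}$. But it also bounds a disc in $S$ which misses $G$, so it multiplies the invariant by $N$. Hence the invariant vanishes unless $c=0$, and then the strand can be erased.

For $m\ge2$, fuse the first $m-1$ strands in the pattern of the tree, rooted at its last leg, into one strand of spin $b$. Then fuse this with the last strand, so that a single strand crosses $S$. By the case $m=1$ only the terms in which it has spin $0$ survive. In these $b=a_m$, the last fusion has coefficient $1/d_b$, and a copy of $\tau$ is left on each side of $S$. The earlier fusions have total coefficient $w(\tau)d_b$. Now apply the case $m=0$. \hfill$\square$

\subsection{Surgery}

Let $C$ be a framed link with $m$ components in a connected manifold $Y$, and let $Y^*$ be the result of surgery on $C$. The zero-framed meridians of $C$ form a framed link $L$ in $Y^*$.

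\begin{lemma}[Surgery]\label{surg}
There is an integer $s$, independent of $r$ and of the spins, such that
$$\sum_{j_1,\ldots,j_m}\ZW\bigl(Y,C(j)\bigr)\prod_{i=1}^mH_{j_ik_i}=\kappa^sN^{m/2}\,\ZW\bigl(Y^*,L(k)\bigr).$$
\end{lemma}

\noindent{\it Proof.}
Present $Y$ by a link $\mu$ with $C$ in its complement. Then $\mu\cup C$ presents $Y^*$. The meridian rule gives
$$\bigl\langle\mu(\Omega)\cup C(\Omega)\cup L(k)\bigr\rangle=\sum_j\bigl\langle\mu(\Omega)\cup C(j)\bigr\rangle\prod_iH_{j_ik_i}.$$
Inserting the prefactors of definition \ref{wrt} gives the formula, with $s=\sigma(\mu\cup C)-\sigma(\mu)$. \hfill$\square$

\section{Graphs in 3-manifolds}\label{graphs}

\subsection{The two invariants}\label{defs}

Let the triangulation of $M$ have $n_0$ vertices, $n_1$ edges, $n_2$ triangles and $n_3$ tetrahedra. A state $j$ assigns a spin $j_e$ to every edge $e$. For a triangle $f$, let $\theta_f$ be the value of $\theta$ on the spins of its sides. For a tetrahedron $t$, let $\Tet_t$ be the value of the planar graph on $\partial t$ which has a vertex in each face and an edge of spin $j_e$ across each edge $e$.

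\begin{definition}[Turaev-Viro observable]
The weight of a state is
$$W(j)=N^{-n_0}\prod_ed_{j_e}\prod_f\theta_f^{-1}\prod_t\Tet_t$$
if every triangle is admissible, and zero otherwise. The observable $Z(M,\Gamma(j_1,\ldots,j_n))$ is the sum of $W$ over the states with the given spins on $\Gamma$.
\end{definition}

These are the weights of \cite{TV}, in the form given in \cite{KL}.

For the second invariant, orient $M$ and label the edges of $\Gamma$ by $k=(k_1,\ldots,k_n)$. Replace each vertex $v$ by a labelled tree $\tau_v$ as in section \ref{cutsec}, drawn in an equatorial disc of a small ball about $v$. Thicken the edges to bands so as to obtain a framed graph $\Gamma_\tau(k)$.

\begin{definition}[Relativistic invariant]
$$Z_R\bigl(M,\Gamma(k)\bigr)=\sum_{(\tau_v)}\ \prod_vw(\tau_v)\ \bigl|\ZW\bigl(M,\Gamma_\tau(k)\bigr)\bigr|^2 .$$
\end{definition}

This is the recursive definition of \cite{BGM} written out in full: an edge created by splitting a vertex is summed over with weight $d$, and a trivalent vertex contributes $1/\theta$. The proof below applies to any choice of the orientation, trees and bands, so it also shows that these choices do not matter.

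\subsection{Proof of Theorem \ref{ft}}

Put $k_e=0$ on the edges outside $\Gamma$. Since $H_{j0}=d_j$, the left-hand side of the theorem is
$$\widehat Z(k)=\sum_jW(j)\prod_e\frac{H_{j_ek_e}}{d_{j_e}},$$
where the sum is over all states and the product over all edges.

Let $P$ be $M$ with a small open ball about each vertex removed, and let $Q$ be $P$ with a tube about each edge removed. Write the tube about $e$ as $D^2\times I$, meeting $Q$ in $\partial D^2\times I$. Choose these coordinates so that the edge is $\{0\}\times I$ and its band, if it belongs to $\Gamma$, is a segment times $I$. We describe the doubles of $P$ and $Q$ as
$$DP=\partial(P\times[0,1]),\qquad DQ=\partial(Q\times[0,1]).$$
Each edge $e$ gives a framed circle in each of them:
\begin{itemize}
\item $C_e\subset DQ$ runs once around the tube. It lies in the surface $\partial Q\times\{\frac12\}$ and is framed by that surface.
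\item $L_e\subset DP$ is the double $\{0\}\times\partial(I\times[0,1])$ of the edge, with the product framing. For $e$ in $\Gamma$ this is the double of the band.
\end{itemize}
Call the resulting links $C$ and $L$.

\medskip\noindent{\it The triangles.}
Each triangle meets $Q$ in a disc, whose double is a sphere in $DQ$. The link $C$ crosses this sphere three times along its equator, once for each side of the triangle. Apply lemma \ref{cut} to all $n_2$ spheres. A tree with three legs has weight $1/\theta$. The discs divide $Q$ into balls, one inside each tetrahedron $t$, so the cutting leaves the doubles of these balls, which are $n_3$ copies of $S^3$. The graph in each copy lies on the boundary of the ball, with a vertex in each face of $t$ and an edge across each edge of $t$. Its invariant is therefore $N^{-1/2}\Tet_t$. Hence
\begin{equation}\label{triangles}
\ZW\bigl(DQ,C(j)\bigr)=N^{n_0+(n_2-n_3)/2}\;W(j)\Big/\prod_ed_{j_e},
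\end{equation}
both sides being zero if some triangle is not admissible.

\medskip\noindent{\it The vertices.}
Label $L$ by $k$ and erase the components that do not come from $\Gamma$. Apply lemma \ref{cut} to the $n_0$ spheres $\partial P\times\{\frac12\}$ in $DP$. The cutting leaves two copies of $M$ with opposite orientations, each containing $\Gamma_\tau(k)$. Their invariants are complex conjugates, so
\begin{equation}\label{vertices}
\ZW\bigl(DP,L(k)\bigr)=N^{n_0/2}\,Z_R\bigl(M,\Gamma(k)\bigr).
\end{equation}

\medskip\noindent{\it The edges.}
Let $B$ be the square $I\times[0,1]$. The solid torus $\partial D^2\times B$ is a neighbourhood of $C_e$ in $DQ$, and its product structure gives the framing of $C_e$. Putting the tube back into $Q$ replaces this solid torus by $D^2\times\partial B$. Thus $DP$ is the result of surgery on $C$. A meridian $\{p\}\times\partial B$ of $C_e$ slides across $D^2\times\partial B$ to the core $L_e$, keeping its product framing. So lemma \ref{surg} gives
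\begin{equation}\label{edges}
\sum_j\ZW\bigl(DQ,C(j)\bigr)\prod_eH_{j_ek_e}=\kappa^sN^{n_1/2}\,\ZW\bigl(DP,L(k)\bigr).
\end{equation}
Substitute (\ref{triangles}) and (\ref{vertices}) in (\ref{edges}). The powers of $N$ cancel, because $n_0-n_1+n_2-n_3=0$, and what remains is
\begin{equation}\label{phase}
\widehat Z(k)=\kappa^s\,Z_R\bigl(M,\Gamma(k)\bigr).
\end{equation}

\medskip\noindent{\it The phase.}
The integer $s$ comes from the framed link $C\subset DQ$, so it is the same for all $\Gamma$, $k$ and $r$. Take $\Gamma$ to be the whole 1-skeleton. Both $\widehat Z$ and $Z_R$ are real. Moreover $\widehat Z$ is not identically zero, since $H$ is invertible and $W(0,\ldots,0)=N^{-n_0}$. By (\ref{phase}), $\kappa^s$ is real for every $r\ge3$. This means that $4r$ divides $s(r-2)(3-2r)$, so that $r$ divides $6s$ for every $r\geq 3$. Hence $s=0$, and (\ref{phase}) is the theorem. \hfill$\square$

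\subsection{Invariance and arbitrary graphs}

By (\ref{orth}), theorem \ref{ft} is equivalent to
\begin{equation}\label{inverse}
Z\bigl(M,\Gamma(j)\bigr)=\sum_kZ_R\bigl(M,\Gamma(k)\bigr)\prod_{i=1}^n\frac{d_{j_i}H_{j_ik_i}}{N}.
\end{equation}
The right-hand side does not involve the triangulation. This recovers the statement in \cite{BGM} that the observable is a homeomorphism invariant of the labelled graph in $M$.

The observable is extended in \cite{BGM} to a graph $G$ which is not given as a subcomplex. One adds $p$ vertices to make it a subcomplex of some triangulation, gives the spin of each edge to one of its pieces and spin $0$ to the others, and multiplies by $N^p$. Assume that every component of $G$ has a vertex. In (\ref{inverse}), each new vertex then forces the two adjacent spins to have a common value $k$ and contributes $1/d_k$, while each new piece contributes $H_{0k}/N=d_k/N$. These factors cancel $N^p$. So (\ref{inverse}), and with it theorem \ref{ft}, holds for $G$.

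\subsection{An example}

The proof does not require the triangulation to be simplicial. As a check on the normalisation, form $S^3$ from two tetrahedra glued along their boundaries, and let $\Gamma$ consist of all six edges. The theorem becomes
$$\sum_j\frac{\Tet(j)^2}{\prod_f\theta_f(j)}\prod_eH_{j_ek_e}=N^3\,\frac{\langle\Gamma(k)\rangle^2}{\prod_v\theta_v(k)},$$
where $\theta_v(k)$ is the value of $\theta$ on the three spins at $v$ and $\Gamma$ has its planar framing. This is Barrett's self-duality of the squared $6j$-symbol \cite{BAR}. For $r=3$ and $k=0$ there are eight admissible states, each contributing $1$, and $N=2$.

\end{document}
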